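\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bD}{\mathbb D}
\newcommand{\cD}{\mathcal D}
\newcommand{\cO}{\mathcal O}
\newcommand{\fm}{\mathfrak m}
\newcommand{\PV}{\mathcal{PV}}
\newcommand{\dd}{\mathrm d}
\newcommand{\id}{\mathrm{id}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\tr}{^{\top}}
\DeclareMathOperator{\Crit}{Crit}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\Perv}{Perv}
\newcommand{\heading}[1]{\medskip\begin{center}\textbf{#1}\end{center}\nopagebreak}

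\begin{document}

\title{\bf A short construction of the perverse sheaf\\ of vanishing cycles\\
on complex Lagrangian intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bussi proved that the intersection of two oriented complex Lagrangians $L,M$
carries a canonical perverse sheaf, with duality and monodromy isomorphisms,
which is locally a sheaf of vanishing cycles. We give a short proof of the full
theorem, including its versions for $\cD$-modules and mixed Hodge modules.

We place all the local models on $L$. A variant of Tougeron's substitution makes
the equation $h\circ\Phi=h'$ linear, and this yields both the transition maps and
the isotopies needed to compare them. The proof uses no stabilization, no
Thom--Sebastiani theorem and no d-critical loci. The d-critical structure on
$L\cap M$ is a by-product.
\end{abstract}

\setcounter{tocdepth}{2}
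\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

Let $L,M$ be complex Lagrangian submanifolds of a complex symplectic manifold
$(S,\omega)$ of dimension $2n$, and give $X=L\cap M$ its natural, possibly
nonreduced, analytic structure. We call $L,M$ \emph{oriented} when square roots
$K_L^{1/2},K_M^{1/2}$ of their canonical bundles have been chosen.

In suitable local Darboux coordinates $L$ and $M$ are the graphs of $\dd f$ and
$\dd g$ over an open set $U\subseteq\C^n$. There $X$ is the critical locus of
$h=g-f$, and carries the perverse sheaf of vanishing cycles $\PV^\bullet_{U,h}$.
The function $h$ depends on the coordinates, and the problem is to identify the
resulting sheaves coherently. Its solution is the main theorem of Bussi
\cite[Th.~2.1]{Buss}, which we state precisely and prove in \S\ref{s2}.

\medskip
\noindent\textbf{Theorem} {\it If $L,M$ are oriented, the sheaves
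$\PV^\bullet_{U,g-f}$ glue canonically to a perverse sheaf $P^\bullet_{L,M}$ on
$X$, and their Verdier duality and monodromy isomorphisms glue too. This also
holds for $\cD$-modules and for mixed Hodge modules.}
\medskip

The proof in \cite{Buss} compares local models by embedding them in models on
$L\times M$, and checks coherence on $L\times M\times L\times M$. It relies on the
stabilization theorem of Brav, Bussi, Dupont, Joyce and Szendr\H oi
\cite[Th.~5.4]{BBDJS}. Kiem and Li \cite{KiLi} have a general gluing theorem which
uses models of a single dimension, and we follow their plan. Both routes depend
on a \emph{sign rule}: an automorphism of $h$ which is the identity on $\Crit(h)$
acts on vanishing cycles by its Jacobian determinant. This is
\cite[Th.~3.1]{BBDJS}, and the corresponding result of \cite{KiLi} takes a chapter
to prove. We do not quote it. Our argument has three steps.

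\begin{itemize}
\item[(i)] Regard every $h$ as a function on an open subset of $L$, and let
$I\subseteq\cO_L$ be the ideal of $X$. Subtracting two primitives of $\omega$ shows
that any two such functions agree modulo $I^2$ and constants.

\item[(ii)] At a point of $X$ with maximal ideal $\fm$, choose a column $j$ of
generators of $I\cap\fm^2$. We parametrize the maps congruent to the identity
modulo $I\cap\fm^2$ by matrices $B$ of holomorphic functions, in such a way that
\[
h\circ\Phi^B=h+(\nabla h)\tr B\,j
\]
holds exactly. Solving for $B$ gives transition maps between the local models.

\item[(iii)] The same formula shows that if $\Phi^B$ preserves $h$, then so does
$\Phi^{tB}$ for all $t$. This reduces the sign rule to the case of a reflection.
A reflection acts by $-1$ because $h$ has no critical point on the quotient.
The orientations cancel the signs, and the cocycle condition becomes the chain rule.
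\end{itemize}

The main simplification is the formula in (ii), which is Lemma~\ref{linear}.
In \S\ref{s3} we also deduce the second theorem of \cite{Buss} in a few lines.

\medskip
\noindent\textbf{Theorem} {\it The space $X$ has a natural d-critical structure,
whose canonical bundle is $K_L|_{X^\red}\otimes K_M|_{X^\red}$.}

\heading{Outline of the paper}

Section \ref{s1} lists the standard facts that we quote and defines charts.
Section \ref{s2} contains the whole proof of the first theorem, and \S\ref{s3}
that of the second. In \S\ref{s4} we compare the argument with earlier ones and
say what it takes from them.

\heading{Notations and conventions}

We use the complex analytic topology. Sheaves have coefficients in a commutative
ring $A$ as in \cite{Buss}, that is, one for which the usual formalism of
\S\ref{s1.1} is available, such as $\Z$ or a field. We do not need $2$ to be
invertible in $A$. Vectors and gradients are columns, and $B\tr$ is the transpose
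of $B$.

\section{Background material}\label{s1}

\subsection{Perverse sheaves of vanishing cycles}\label{s1.1}

For a holomorphic function $f$ on a complex manifold $U$, let
$\phi^p_f:D^b_c(U)\to D^b_c(f^{-1}(0))$ be the vanishing cycle functor, shifted so
that it preserves perverse sheaves. We use the following facts. For (V1)--(V3) see
\cite[Exp.~XIII, XIV]{SGA7}, \cite[\S4.2]{Dimc}, or the summary in
\cite[\S\S2.3--2.4]{BBDJS}.

\begin{itemize}
\item[(V1)] The complex $\phi^p_f(A_U)$ is supported on $\Crit(f)$.

\item[(V2)] A holomorphic map $u:U\to V$ with $f=g\circ u$ induces a pullback
morphism $u^\sharp:u^*\phi^p_g(A_V)\to\phi^p_f(A_U)$. We have $\id^\sharp=\id$ and
$(v\circ u)^\sharp=u^\sharp\circ u^*(v^\sharp)$. If $u$ is a submersion, then
$u^\sharp$ is an isomorphism.

\item[(V3)] If such a map $u$ is proper, there is a natural isomorphism
$\phi^p_g\circ Ru_*\cong Ru_*\circ\phi^p_f$.

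\item[(V4)] If $Y$ is an analytic space and $\Delta$ a disc, pullback
$D^b(Y)\to D^b(Y\times\Delta)$ is fully faithful \cite[\S2.7]{KaSc1}.

\item[(V5)] Perverse sheaves form a stack \cite[Th.~10.2.9]{KaSc1}. That is,
local morphisms which agree on overlaps glue uniquely, and local objects glue
along isomorphisms which satisfy the cocycle condition.
\end{itemize}

The function $f$ is locally constant on the set $\Crit(f)$. The perverse sheaf
$\PV^\bullet_{U,f}$ on $\Crit(f)$, written $\PV^\bullet_f$ for short, is the
restriction of $\phi^p_{f-c}(A_U[\dim U])$ on the part where $f=c$. It does not
change when a constant is added to $f$. It has a duality isomorphism and a
monodromy automorphism
\[
\sigma_f:\PV^\bullet_f\to\bD(\PV^\bullet_f),\qquad
\tau_f:\PV^\bullet_f\to\PV^\bullet_f,
\]
where $\tau_f$ is $(-1)^{\dim U}$ times the usual monodromy; see \cite{Mass} and
\cite[\S2.4]{BBDJS}.

These data are natural under biholomorphisms. If $\Phi:U\to V$ is biholomorphic
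and $g\circ\Phi-f$ is constant, the inverse of $\Phi^\sharp$ gives an isomorphism
$\PV_\Phi:\PV^\bullet_f\to\PV^\bullet_g$, where we identify the critical loci by
$\Phi$. It satisfies
\begin{equation}\label{natural}
\PV_{\Psi\circ\Phi}=\PV_\Psi\circ\PV_\Phi,\qquad
\sigma_f=\bD(\PV_\Phi)\circ\sigma_g\circ\PV_\Phi,\qquad
\PV_\Phi\circ\tau_f=\tau_g\circ\PV_\Phi .
\end{equation}

For the other two settings we need only the following; see \cite[\S2]{Sait} and
\cite[\S\S2.6--2.10]{BBDJS}.

\begin{itemize}
\item[(V6)] Regular holonomic $\cD$-modules, and analytic mixed Hodge modules with
monodromy, form stacks. They have faithful additive functors to perverse sheaves
over $\C$ and $\Q$ respectively, compatible with restriction to open sets. In both
settings $\PV^\bullet_f$ has a natural lift, with duality and monodromy, and the
isomorphisms $\PV_\Phi$ lift so that \eqref{natural} holds.
\end{itemize}

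\subsection{Charts on complex Lagrangian intersections}\label{s1.2}

\begin{dfn}\label{chart}
Let $L,M$ be oriented. A \emph{chart} $a$ consists of:
\begin{itemize}
\item an open set $S_a\subseteq S$ with coordinates $(x,y)$ in which
$\omega=\sum_i\dd y_i\wedge\dd x_i$;
\item holomorphic functions $f,g$ on an open set $U\subseteq\C^n$ such that
$L\cap S_a$ and $M\cap S_a$ are the graphs $y=\nabla f(x)$ and $y=\nabla g(x)$;
\item frames $e^L_a$ of $K_L^{1/2}$ and $e^M_a$ of $K_M^{1/2}$ over these graphs,
whose squares are the restrictions of $\dd x_1\wedge\dots\wedge\dd x_n$.
\end{itemize}
We identify $U$ with $L\cap S_a$ by $x$, and regard $h_a=g-f$ as a function on
$L\cap S_a$. Then $X_a=X\cap S_a$ equals $\Crit(h_a)$ as an analytic subspace of $L$.
\end{dfn}

These are the local data of \cite[Th.~2.1]{Buss}: the frames identify the
orientations with the trivial square roots. Every $p\in X$ lies in a chart. Indeed,
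take holomorphic Darboux coordinates at $p$, and make a linear symplectic change so
that the $y$-plane is transverse to $T_pL$ and $T_pM$. Then $L$ and $M$ are graphs
of closed $1$-forms. Over a small ball these forms are exact and the frames exist.

\begin{dfn}\label{transition}
Let $a,b$ be charts and $p\in X_a\cap X_b$. A \emph{transition map} from $a$ to $b$
at $p$ is a germ of biholomorphism $\Phi:(L,p)\to(L,p)$ which restricts to the
identity on the analytic space $X$, and for which $h_b\circ\Phi-h_a$ is constant.
At points $q\in X$ near $p$ the differential $\dd\Phi_q$ is an automorphism of
$T_qL$, so it has a determinant. We put
\begin{equation}\label{sign}
r_{ab}=\frac{e^M_b/e^M_a}{e^L_b/e^L_a},\qquad
\epsilon(\Phi)=\frac{r_{ab}}{\det\dd\Phi}.
\end{equation}
These are continuous functions with values in $\C^*$, defined on $X_a\cap X_b$ and
on a neighbourhood of $p$ in $X$ respectively.
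\end{dfn}

\section{Constructing the perverse sheaf on a Lagrangian intersection}\label{s2}

Here is the precise form of the main theorem. Part (ii) spells out the sense in
which the local isomorphisms of \cite[Th.~2.1]{Buss} are canonical.

\begin{thm}\label{main}
Let $L,M$ be oriented complex Lagrangians in $(S,\omega)$, and $X=L\cap M$. There
exist $P^\bullet_{L,M}\in\Perv(X)$, isomorphisms
\[
\Sigma_{L,M}:P^\bullet_{L,M}\to\bD_X(P^\bullet_{L,M}),\qquad
\mathrm T_{L,M}:P^\bullet_{L,M}\to P^\bullet_{L,M},
\]
and, for every chart $a$, an isomorphism
$\eta_a:P^\bullet_{L,M}|_{X_a}\to\PV^\bullet_{h_a}=\PV^\bullet_{U,g-f}$, with the
following properties.
\begin{itemize}
\item[\rm(i)] $\eta_a$ identifies $\Sigma_{L,M}$ with $\sigma_{h_a}$ and
$\mathrm T_{L,M}$ with $\tau_{h_a}$.
\item[\rm(ii)] Transition maps from $a$ to $b$ exist at every $p\in X_a\cap X_b$.
For each such map $\Phi$ we have $\epsilon(\Phi)=\pm1$ and
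$\eta_b\circ\eta_a^{-1}=\epsilon(\Phi)\,\PV_\Phi$ near $p$.
\end{itemize}
These data are unique up to a unique isomorphism compatible with the $\eta_a$.
All of this also holds for $\cD$-modules and for mixed Hodge modules.
\end{thm}

\begin{ex}
In $\C^2$ take $L=\{y=0\}$ and $M=\{y=x\}$. Let $a$ have coordinates $(x,y)$ and $b$
have coordinates $(x+ty,y)$, where $t\ne-1$. Then $h_a=x^2/2$ and
$h_b=x^2/(2+2t)$. The two transition maps $x\mapsto\pm\sqrt{1+t}\,x$ induce opposite
isomorphisms of vanishing cycles. Here $r_{ab}^2=1+t$, so the orientations choose
between them.
\end{ex}

The symplectic geometry needed for the proof is in \S\ref{s2.1}. Sections
\ref{s2.2} and \ref{s2.3} concern germs of functions, and we glue in \S\ref{s2.4}.

\subsection{Comparing two charts}\label{s2.1}

\begin{prop}\label{compare}
Let $a,b$ be charts, $p\in X_a\cap X_b$, and $I\subset\cO_{L,p}$ the ideal of $X$.
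\begin{itemize}
\item[\rm(a)] $h_a-h_b\in\C+I^2$.
\item[\rm(b)] Every transition map $\Phi$ from $a$ to $b$ at $p$ satisfies
$(\det\dd\Phi)^2=r_{ab}^2$ at the points of $X$ near $p$.
\end{itemize}
\end{prop}

\begin{proof}
(a) In the chart $a$ put $\lambda_a=\sum_i(y_i-\partial g/\partial x_i)\,\dd x_i$.
Then $\dd\lambda_a=\omega$, the coefficients of $\lambda_a$ vanish on $M$, and the
pullback of $\lambda_a$ to $L$ is $-\dd h_a$. Define $\lambda_b$ in the same way.
Near $p$ we can write $\lambda_b-\lambda_a=\dd F$ with $F(p)=0$. All first
derivatives of $F$ vanish on the submanifold $M$, so $F$ lies in the square of the
ideal of $M$. Hence $F|_L\in I^2$. Finally $\dd(F|_L)=\dd(h_a-h_b)$.

(b) Fix $q\in X$ near $p$. Let $H_a$ be the Hessian of $h_a$ at $q$, and let
$\kappa_a:T_qL\to T_qM$ be the isomorphism which preserves the $x$-components in the
chart $a$. It sends $(\xi,(\Hess f)\xi)$ to $(\xi,(\Hess g)\xi)$. So it is the
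identity on $N=T_qL\cap T_qM=T_qX=\ker H_a$, and
\[
H_a(u,v)=\omega(\kappa_au,v)\qquad\text{for }u,v\in T_qL .
\]
The same holds for $b$. Put $E=\kappa_b^{-1}\kappa_a$ and $D=\dd\Phi_q$. Both are
the identity on $N$, and
\[
H_b(Eu,v)=H_a(u,v)=H_b(Du,Dv).
\]
Since $H_b$ is nondegenerate on $T_qL/N$, we get $\det E=(\det D)^2$. On the other
hand $\kappa_a$ pulls $(e^M_a)^2$ back to $(e^L_a)^2$, and $\kappa_b$ pulls
$(e^M_b)^2$ back to $(e^L_b)^2$. Therefore $\det E=r_{ab}(q)^2$.
\end{proof}

\subsection{Linearizing the equation \texorpdfstring{}{}$h\circ\Phi=h'$}\label{s2.2}

Here and in \S\ref{s2.3}, $\cO$ is the ring of holomorphic germs at $0\in\C^n$,
$\fm$ is its maximal ideal, and $h\in\fm^2$. Let $I$ be the Jacobian ideal of $h$,
generated by the entries of $\nabla h$, and put
\[
X=\Crit(h),\qquad J=I\cap\fm^2,\qquad H=\Hess h(0),\qquad N=\ker H=T_0X .
\]
Let $G$ be the group of germs of biholomorphisms $\Phi$ of $(\C^n,0)$ which restrict
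to the identity on $X$, that is, which satisfy $\Phi(x)\equiv x$ modulo $I$. Its
elements preserve $I$, and their differentials at $0$ are the identity on $N$. Let
$G_1\subseteq G$ be the subgroup on which $\dd\Phi_0=\id$. It consists of all germs
with $\Phi(x)\equiv x$ modulo $J$. Taylor's formula reads
\begin{equation}\label{taylor}
h(x+v)=h(x)+\nabla h(x)\tr v+v\tr R(x,v)\,v,
\end{equation}
where $R(x,v)=\int_0^1(1-s)\Hess h(x+sv)\,\dd s$ is holomorphic and $R(0,0)=\frac12H$.

\begin{lem}\label{linear}
Let $j=(j_1,\dots,j_k)\tr$ be a column of generators of $J$. There is a surjection
$B\mapsto\Phi^B$ from the $n\times k$ matrices over $\cO$ onto $G_1$, with
$\Phi^0=\id$ and
\begin{equation}\label{key}
h\circ\Phi^B=h+(\nabla h)\tr B\,j .
\end{equation}
Moreover, for fixed $B$ we have $\Phi^{tB}(x)=x+C(x,t)j(x)$, where the matrix
$C(x,t)$ is holomorphic on a neighbourhood of $\{0\}\times\C$.
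\end{lem}

\begin{proof}
Write $j=W\,\nabla h$ for a $k\times n$ matrix $W$ over $\cO$, and put $W_0=W(0)$.
As the entries of $j$ lie in $\fm^2$, differentiating at $0$ gives $W_0H=0$. For a
complex $n\times k$ matrix $C$, taking $v=Cj$ in \eqref{taylor} gives
\begin{equation}\label{Q}
h(x+Cj)=h+(\nabla h)\tr Q_x(C)\,j,\qquad
Q_x(C)=C+W(x)\tr C\tr R\bigl(x,Cj(x)\bigr)\,C .
\end{equation}
Since $j(0)=0$, the map $(x,C)\mapsto Q_x(C)$ is holomorphic near $(0,C)$ for every
$C$, and
\[
Q_0(C)=C+\tfrac12W_0\tr C\tr HC .
\]
Now $HW_0\tr=0$, so adding to $C$ a matrix of the form $W_0\tr Z$ changes neither
$HC$ nor $C\tr H$, and hence does not change $C\tr HC$. It follows that $Q_0$ is an
automorphism of the whole space of complex $n\times k$ matrices, with inverse
$B\mapsto B-\frac12W_0\tr B\tr HB$.

By the implicit function theorem, for every matrix germ $B(x)$ there is therefore a
unique matrix germ $C(x)$ with $Q_x(C(x))=B(x)$. Put $\Phi^B(x)=x+C(x)j(x)$. Then
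\eqref{Q} gives \eqref{key}. Every germ $C(x)$ arises from some $B$, so we obtain all
of $G_1$, and $B=0$ gives $C=0$. Finally, the same theorem solves $Q_x(C)=tB(x)$
holomorphically in $(x,t)$ near each point $(0,t_0)$. These solutions are unique as
germs, so they patch along $\{0\}\times\C$.
\end{proof}

The first consequence is the existence of transition maps.

\begin{prop}\label{exist}
If $h'\in h+I^2$ also has Jacobian ideal $I$, then $h'=h\circ\Phi$ for some $\Phi\in G$.
\end{prop}

\begin{proof}
We first match the Hessians. Both have kernel $N$, and over $\C$ any two
nondegenerate symmetric forms on a complement of $N$ are equivalent. So
$\Hess h'(0)=D\tr HD$ for an invertible matrix $D$ which is the identity on $N$. As
$D-1$ kills $\ker H$, we have $D=1+ZH$ for a constant matrix $Z$. The map
$\Psi(x)=x+Z\,\nabla h(x)$ has differential $D$ at $0$ and lies in $G$. Thus
$h\circ\Psi$ has Jacobian ideal $I$ and the same Hessian as $h'$, and it lies in
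$h+I^2$ by \eqref{taylor}. Replacing $h$ by $h\circ\Psi$, we may assume that
$h'-h\in I^2\cap\fm^3$.

Choose $z_1,\dots,z_m\in I$ giving a basis of $I/J\subseteq\fm/\fm^2$. Every element
of $I^2$ is the sum of a quadratic form in the $z_i$, with constant coefficients,
and an element of $IJ\subseteq\fm^3$. The $z_i$ have independent linear parts, so
the sum lies in $\fm^3$ only if the form is zero. Hence $h'-h\in IJ$. This says that
$h'-h=(\nabla h)\tr Bj$ for some $B$, and we take $\Phi=\Phi^B$.
\end{proof}

\subsection{The action of symmetries on vanishing cycles}\label{s2.3}

The second consequence of Lemma \ref{linear} is the sign rule.

\begin{prop}\label{signrule}
If $\Phi\in G$ and $h\circ\Phi=h$, then $\det\dd\Phi_0=\pm1$, and $\PV_\Phi$ is
multiplication by $\det\dd\Phi_0$ on a neighbourhood of $0$ in $X$.
\end{prop}

\begin{proof}
We work on a neighbourhood $U$ of $0$ on which $0$ is the only critical value of $h$,
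and shrink it as needed.

\smallskip
\noindent\emph{Step 1: if $\Phi\in G_1$, then $\PV_\Phi=\id$.}
Write $\Phi=\Phi^B$. By \eqref{key} we have $(\nabla h)\tr Bj=0$, so $\Phi^{tB}$
preserves $h$ for all $t$. Let $\Delta=\{|t|<2\}$. For a small ball $U'$ about $0$ we
have two holomorphic maps $U'\times\Delta\to U$, namely $\Theta(x,t)=\Phi^{tB}(x)$ and
$\pr(x,t)=x$. They satisfy $h\circ\Theta=h\circ\pr$, and they agree on
$X'\times\Delta$, where $X'=X\cap U'$.

Since $\pr^\sharp$ is invertible, (V4) gives an endomorphism $\alpha$ of
$\phi^p_h(A_U)|_{X'}$ such that $\Theta^\sharp=\pr^\sharp\circ\pr^*(\alpha)$ on
$X'\times\Delta$. Put $i_t(x)=(x,t)$. By (V2), on $X'$ we have
\[
(\Phi^{tB})^\sharp=i_t^\sharp\circ i_t^*(\Theta^\sharp)
=i_t^\sharp\circ i_t^*(\pr^\sharp)\circ\alpha
=(\pr\circ i_t)^\sharp\circ\alpha=\alpha .
\]
Taking $t=0$ and $t=1$ gives $\Phi^\sharp=\id$.

\smallskip
\noindent\emph{Step 2: reflections.}
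For $v\in\C^n$ with $H(v,v)\ne0$, let $s_v(u)=u-2H(u,v)H(v,v)^{-1}v$. We construct
$\rho_v\in G$ which preserves $h$, has differential $s_v$ at $0$, and satisfies
$\PV_{\rho_v}=-\id$.

Take linear coordinates $(x',x_n)$ with $v=\partial/\partial x_n$. The equation
$\partial h/\partial x_n=0$ defines a graph $x_n=\zeta(x')$, and
$h=h_0(x')+(x_n-\zeta(x'))^2\mu$ for a unit $\mu$. Putting $z=(x_n-\zeta(x'))\sqrt\mu$
gives coordinates $(x',z)$ in which $h=h_0(x')+z^2$. Let $\rho_v(x',z)=(x',-z)$. This
preserves $h$, and lies in $G$ because $z\in I$. Its differential at $0$ negates $v$
and fixes the hyperplane $\dd z=0$, which is $H$-orthogonal to $v$. So it is $s_v$.

Take $U$ to be a polydisc in the coordinates $(x',z)$, and let $\pi:U\to V$ be the
finite quotient map $(x',z)\mapsto(x',w)=(x',z^2)$. Then $h=\bar h\circ\pi$, where
$\bar h=h_0(x')+w$ has no critical point. The endomorphism $1+\rho_v^*$ of
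$R\pi_*A_U=\pi_*A_U$ factors through $A_V$, because an invariant locally constant
function descends to $V$. But $\phi^p_{\bar h}(A_V)=0$ by (V1). So, by (V3),
$1+\rho_v^\sharp$ induces zero on $\pi_*\phi^p_h(A_U)$. The complex $\phi^p_h(A_U)$ is
supported on $X\subseteq\{z=0\}$, which $\pi$ embeds as a closed subset of $V$. Hence
$\rho_v^\sharp=-\id$.

\smallskip
\noindent\emph{Step 3: the general case.}
The map $D=\dd\Phi_0$ preserves $H$ and is the identity on $N$. We recall why such a
map is a product of reflections. Choose $H$-orthonormal vectors $e_1,\dots,e_m$
spanning a complement of $N$. Suppose that $D$ fixes $e_1,\dots,e_{i-1}$, and put
$u=De_i$. Since
\[
H(u-e_i,u-e_i)+H(u+e_i,u+e_i)=4,
\]
at least one of $s_{u-e_i}$ and $s_{e_i}s_{u+e_i}$ is defined. It sends $u$ to $e_i$,
and it fixes $N$ and $e_1,\dots,e_{i-1}$ pointwise. Composing $D$ with it and
repeating, we find $v_1,\dots,v_l$ with $s_{v_l}\cdots s_{v_1}\dd\Phi_0=\id$. Thus
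$\det\dd\Phi_0=(-1)^l$. Step 1 applies to
$\rho_{v_l}\circ\dots\circ\rho_{v_1}\circ\Phi$, and then Step 2 and \eqref{natural}
give $\PV_\Phi=(-1)^l\,\id$.
\end{proof}

\subsection{Descent and proof of Theorem \ref{main}}\label{s2.4}

Let $a,b$ be charts and $p\in X_a\cap X_b$. Subtract constants so that $h_a$ and $h_b$
vanish at $p$. Each has the ideal of $X$ as its Jacobian ideal, so Propositions
\ref{compare}(a) and \ref{exist} give a transition map $\Phi$ at $p$. By Proposition
\ref{compare}(b), $\epsilon(\Phi)$ is a constant $\pm1$ near $p$. Consider the
isomorphism
\begin{equation}\label{gamma}
\epsilon(\Phi)\,\PV_\Phi:\PV^\bullet_{h_a}\longrightarrow\PV^\bullet_{h_b},
\end{equation}
defined near $p$.

Its germ at $p$ does not depend on $\Phi$. Indeed, any other transition map is
$\Phi\circ\Psi$, where $\Psi$ preserves $h_a$ and is the identity on $X$. By
Proposition \ref{signrule} and \eqref{sign}, this change multiplies both $\PV_\Phi$
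and $\epsilon(\Phi)$ by the sign $\det\dd\Psi_p$. A representative of $\Phi$ is also a
transition map at all points of $X$ near $p$. So the isomorphisms \eqref{gamma} agree
on overlaps, and by (V5) they glue to an isomorphism $\gamma_{ab}$ on $X_a\cap X_b$.

Taking $\Phi=\id$ gives $\gamma_{aa}=\id$. If $\Phi$ is a transition map from $a$ to
$b$ and $\Phi'$ is one from $b$ to $c$, then $\Phi'\circ\Phi$ is one from $a$ to $c$.
We have $\epsilon(\Phi'\circ\Phi)=\epsilon(\Phi')\epsilon(\Phi)$, by the chain rule and
the identity $r_{ac}=r_{bc}r_{ab}$. With \eqref{natural} this gives
\[
\gamma_{ac}=\gamma_{bc}\circ\gamma_{ab}.
\]
Apply (V5) to the cover of $X$ by all charts. We obtain $P^\bullet_{L,M}$ and
isomorphisms $\eta_a$ with $\eta_b\circ\eta_a^{-1}=\gamma_{ab}$, uniquely up to unique
isomorphism. This proves (ii).

Since $\epsilon(\Phi)^2=1$, the other two identities in \eqref{natural} give
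\[
\sigma_{h_a}=\bD(\gamma_{ab})\circ\sigma_{h_b}\circ\gamma_{ab},\qquad
\gamma_{ab}\circ\tau_{h_a}=\tau_{h_b}\circ\gamma_{ab}.
\]
The complex $\bD_X(P^\bullet_{L,M})$ is perverse, being locally isomorphic to
$P^\bullet_{L,M}$. So by (V5) the $\sigma_{h_a}$ and $\tau_{h_a}$ glue to unique
isomorphisms $\Sigma_{L,M}$ and $\mathrm T_{L,M}$ satisfying (i).

It remains to treat $\cD$-modules and mixed Hodge modules. Proposition \ref{signrule}
asserts that two morphisms, $\PV_\Phi$ and $\pm\id$, are equal. Both lift to these
settings, and the lifts are equal because the functors in (V6) are faithful. The rest
of this subsection uses only \eqref{natural} and the stack property, so it applies
unchanged. The polarizations of the weight graded pieces of vanishing cycles are
natural under biholomorphisms and are preserved by $-\id$. They therefore glue as well,
and the resulting mixed Hodge module is graded polarizable. \qed

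\section{The analytic d-critical structure on a Lagrangian intersection}\label{s3}

Section \ref{s2} also gives \cite[Th.~3.1]{Buss}.

\begin{thm}\label{dcrit}
For complex Lagrangians $L,M$ in $(S,\omega)$, the space $X=L\cap M$ has a natural
d-critical structure $s$, with a natural isomorphism
$K_{X,s}\cong K_L|_{X^\red}\otimes K_M|_{X^\red}$. In particular, orientations of $L$
and $M$ determine an orientation of $(X,s)$.
\end{thm}

\subsection{Background on d-critical loci}

We recall what we need from Joyce \cite[\S\S2.1--2.5]{Joyc}, for the embedding
$X\subseteq L$ with ideal sheaf $I$. The sheaf $\mathcal S^0_X$ consists of the classes
$u+I^2$ in $(\cO_L/I^2)|_X$ such that $\dd u\in I\cdot\Omega^1_L$ and $u$ vanishes on
$X^\red$. A global section $s$ is a \emph{d-critical structure} if it is locally
represented by functions $h$ with Jacobian ideal $I$.

The \emph{canonical bundle} $K_{X,s}$ is a line bundle on $X^\red$. Each such $h$ gives
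a local isomorphism $\iota_h:K_{X,s}\to K_L^{\otimes2}|_{X^\red}$. If $h=h'\circ\Phi$ for
a local biholomorphism $\Phi$ which is the identity on $X$, then
\begin{equation}\label{iota}
\iota_h=(\det\dd\Phi)^2\,\iota_{h'} .
\end{equation}
An \emph{orientation} of $(X,s)$ is a square root of $K_{X,s}$.

\subsection{Proof of Theorem \ref{dcrit}}

Only the squares of the frames occur in Proposition \ref{compare} and below, so we may
use charts without frames. Near $X_a$, subtract a locally constant function from $h_a$
so that it vanishes on $X_a^\red$. By Proposition \ref{compare}(a) the classes
$h_a+I^2$ agree on overlaps. They define $s$.

Let $\theta_a:K_L|_{X_a^\red}\to K_M|_{X_a^\red}$ match the two restrictions of
$\dd x_1\wedge\dots\wedge\dd x_n$. For a transition map $\Phi$ from $a$ to $b$,
Proposition \ref{compare}(b) gives $\theta_b=r_{ab}^2\theta_a=(\det\dd\Phi)^2\theta_a$.
By \eqref{iota}, the isomorphisms $(\id\otimes\theta_a)\circ\iota_{h_a}$ agree on
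overlaps. They glue to the required isomorphism. \qed

\section{Relation with other works}\label{s4}

Theorems \ref{main} and \ref{dcrit} are due to Bussi, and Propositions \ref{exist} and
\ref{signrule} are also known statements. What this paper contributes is their proof.

\heading{The work of Bussi \cite{Buss} and of Brav, Bussi, Dupont, Joyce and
Szendr\H oi \cite{BBDJS}}

The local models, and the comparison of $K_L^{1/2}$ with $K_M^{1/2}$ along a
polarization, come from \cite{Buss}, which builds on Behrend and Fantechi \cite{BeFa}.
The proof in \cite{Buss} introduces auxiliary transverse polarizations and models of
dimensions $2n$ and $4n$. To pass between dimensions it quotes \cite[Th.~5.4]{BBDJS},
which in turn uses the sign rule, the Thom--Sebastiani theorem with its compatibility
with duality and monodromy, and the normal forms of \cite{Joyc}. The alternative route
through Theorem \ref{dcrit} and \cite[Th.~6.9]{BBDJS} needs the same inputs.

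In our proof the dimension of the models never changes. Of these inputs only the sign
rule remains, and we have proved it. Since the gluing maps are induced by
biholomorphisms up to sign, duality, monodromy and Hodge structures need no separate
argument. The constancy argument in Step 1 of Proposition \ref{signrule} is an analytic
form of \cite[Prop.~2.8]{BBDJS}.

\heading{The work of Kiem and Li \cite{KiLi} and of Hennion, Holstein and Robalo
\cite{HHR}}

The closest earlier proof is that of Kiem and Li. They glue vanishing cycles on a
\emph{critical virtual manifold}, a space covered by critical loci whose ambient
manifolds are related by biholomorphisms. The scheme of \S\ref{s2.4} is theirs. They
also show that d-critical loci are critical virtual manifolds \cite[\S1.5]{KiLi}, which
plays the role of Proposition \ref{exist}. To reach Theorem \ref{main} by their route
one needs the d-critical structure on $L\cap M$, this comparison, and their
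Theorem~2.20, whose proof occupies \cite[Ch.~3]{KiLi}. Here the first is replaced by
Proposition \ref{compare}, and the other two by consequences of the single
Lemma~\ref{linear}.

Hennion, Holstein and Robalo recover the algebraic gluing theorem of \cite{BBDJS} from
a much stronger result: a stack of formal critical charts becomes contractible modulo
quadratic bundles and isotopies. The idea of using isotopies to reduce a symmetry to an
orthogonal transformation is present in \cite{BBDJS,KiLi,HHR}. In our version the
isotopy is the straight line $t\mapsto tB$, and the orthogonal part is computed on a
double cover.

\heading{The work of Tougeron \cite{Toug}}

The method of solving $h\circ\Phi=h'$ by a substitution $x\mapsto x+C(x)\nabla h(x)$,
Taylor's formula and the implicit function theorem is Tougeron's. It is usually applied
near $C=0$, to prove that a solution exists. Lemma \ref{linear} adds the observation
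that, with generators of $I\cap\fm^2$ in place of $\nabla h$, the map $Q_0$ is
invertible on the whole space of matrices. This is what lets it describe every symmetry
tangent to the identity. Step 2 of Proposition \ref{signrule} begins with the Morse
lemma with parameters in one variable, and Step 3 is the usual Cartan--Dieudonn\'e
argument.

\heading{Deformation quantization and microlocal sheaves}

Kashiwara and Schapira \cite{KaSc2} obtain a perverse sheaf on $L\cap M$, over a field
of Laurent series, from deformation quantization modules. Gunningham and Safronov
\cite{GuSa} compare such sheaves with $P^\bullet_{L,M}$. For complex coefficients they
also relate $P^\bullet_{L,M}$ to the perverse microsheaves of \cite{CKNS}. The
primitives of $\omega$ in Proposition \ref{compare}(a) are an elementary counterpart of
the contactifications used there. These constructions give more structure, notably
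composition of morphisms. They rest on the theory of quantization modules or of
microsheaves, and as far as we know they do not give the mixed Hodge module.

\begin{thebibliography}{99}
\addcontentsline{toc}{section}{References}

\bibitem{BeFa} K. Behrend and B. Fantechi, \emph{Gerstenhaber and Batalin--Vilkovisky
structures on Lagrangian intersections}, in Algebra, Arithmetic, and Geometry, vol.~I,
Progr. Math. 269, Birkh\"auser, 2009, 1--47.

\bibitem{BBDJS} C. Brav, V. Bussi, D. Dupont, D. Joyce and B. Szendr\H oi,
\emph{Symmetries and stabilization for sheaves of vanishing cycles}, with an appendix
by J. Sch\"urmann, J. Singul. 11 (2015), 85--151. arXiv:1211.3259.

\bibitem{Buss} V. Bussi, \emph{Categorification of Lagrangian intersections on complex
symplectic manifolds using perverse sheaves of vanishing cycles}, arXiv:1404.1329.

\bibitem{CKNS} L. C\^ot\'e, C. Kuo, D. Nadler and V. Shende, \emph{Perverse
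microsheaves}, arXiv:2209.12998.

\bibitem{SGA7} P. Deligne and N. Katz, \emph{Groupes de monodromie en g\'eom\'etrie
alg\'ebrique} (SGA 7 II), Lecture Notes in Math. 340, Springer, 1973.

\bibitem{Dimc} A. Dimca, \emph{Sheaves in Topology}, Universitext, Springer, 2004.

\bibitem{GuSa} S. Gunningham and P. Safronov, \emph{Deformation quantization and
perverse sheaves}, arXiv:2312.07595.

\bibitem{HHR} B. Hennion, J. Holstein and M. Robalo, \emph{Gluing invariants of
Donaldson--Thomas type -- Part I: the Darboux stack}, arXiv:2407.08471.

\bibitem{Joyc} D. Joyce, \emph{A classical model for derived critical loci},
J. Differential Geom. 101 (2015), 289--367. arXiv:1304.4508.

\bibitem{KaSc1} M. Kashiwara and P. Schapira, \emph{Sheaves on Manifolds}, Grundlehren
Math. Wiss. 292, Springer, 1990.

\bibitem{KaSc2} M. Kashiwara and P. Schapira, \emph{Constructibility and duality for
simple holonomic modules on complex symplectic manifolds}, Amer. J. Math. 130 (2008),
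207--237.

\bibitem{KiLi} Y.-H. Kiem and J. Li, \emph{Categorification of Donaldson--Thomas
invariants via perverse sheaves}, arXiv:1212.6444, version dated November 2015. See also
\emph{Critical virtual manifolds and perverse sheaves}, J. Korean Math. Soc. 55 (2018).

\bibitem{Mass} D. Massey, \emph{Natural commuting of vanishing cycles and the Verdier
dual}, Pacific J. Math. 284 (2016), 431--437.

\bibitem{Sait} M. Saito, \emph{Mixed Hodge modules}, Publ. Res. Inst. Math. Sci. 26
(1990), 221--333.

\bibitem{Toug} J.-C. Tougeron, \emph{Id\'eaux de fonctions diff\'erentiables I},
Ann. Inst. Fourier 18 (1968), no.~1, 177--240.

\end{thebibliography}

\end{document}
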